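\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\defn}{\coloneqq}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{On an eigenfunction for the random entanglement problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonner, Thiffeault and Valk\'o modeled the entanglement of a Brownian path
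with a perforated wall by a Markov chain on a groupoid. They proved a law of
large numbers and a central limit theorem for the length of the resulting
word, with constants given by a determinant. We give a short, self-contained
proof of their theorem. We write down an eigenfunction of the chain that is
uniformly close, in ratio, to an exponential of the length. Both limit
theorems and both constants can be read off from its eigenvalue.
\end{abstract}

\maketitle

\section{Motivation}
\label{sec:motivation}

A Brownian particle moves in a bounded planar container, and passes from the
upper half to the lower half through $N\ge3$ small windows in a wall. Its
entanglement with the wall is recorded by a word, which is multiplied by one
letter each time the particle reaches a different window. Bonner, Thiffeault
and Valk\'o~\cite{BTV} modeled this word by a Markov chain $W_n$. They showed
that its weighted length $|W_n|_L$ grows linearly with Gaussian fluctuations,
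and they expressed the speed and the variance through the solution of a
quadratic system. The purpose of this note is to prove that result
(Theorem~\ref{thm:main}) more simply.

The proof in~\cite{BTV} has five stages. Transience comes from a spectral
analysis of the Jacobian of the quadratic system. The right solution of the
system is singled out by branching process methods. Exponential decay of the
return probabilities comes from an argument of Lalley with stopping times and
the Azuma--Hoeffding inequality. Next, a generating function in time and
length is summed and its pole is shown to be simple. Finally, the limit laws
are imported from a theorem of Sawyer and Steger~\cite{SS}.

Our proof rests on two observations. The first is a one-line variance
computation which shows that the transition operator $\bP$ is a strict
contraction of a weighted $\ell^2$ space. Everything needed from the first
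three stages follows quickly. The second is that for real $z$ near $1$ an
explicit finite sum gives a function $f_z$ with
\[
  \lambda(z)\,\bP f_z=f_z,\qquad
  f_z(x)=z^{|x|_L}\bigl(1+O(|z-1|)\bigr)\quad\text{uniformly in }x .
\]
This determines $E[z^{|W_n|_L}]$ at each time $n$, and the proof ends as it
would for a sum of independent variables. Neither the double generating
function nor the theorem of Sawyer and Steger is needed. Apart from calculus,
linear algebra and elementary probability, we use only Perron's theorem for a
positive matrix and the continuity theorem for moment generating functions.

Limit theorems for word length have been approached in several ways. For free
groups, the central limit theorem of~\cite{SS} was reproved geometrically by
Ledrappier~\cite{Led}; see~\cite{LMW} for large deviations. Nagnibeda and
Woess~\cite{NW} treated trees with finitely many cone types. Formulas for the
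speed were found by Gilch~\cite{Gil08} for regular languages and by Bordenave
and Dubail~\cite{BD} for colored walks on free products. The renewal method
of Ha\"issinsky, Mathieu and M\"uller~\cite{HMM} and of Gilch~\cite{Gil25}
cuts the path into independent blocks. It requires moment bounds for the
blocks and a random change of time, and it gives the variance as a moment of a
block, which would still have to be matched with the formula of~\cite{BTV}.

Several of our ingredients are borrowed. The first-passage functions, their
quadratic system and the matrices $\bB$ are those of~\cite{BTV}. The link
between expansion and $\ell^2$ contraction goes back to Kesten~\cite{Kes};
see \cite[\S10]{Woe}. The factorization of exit probabilities in
Section~\ref{sec:vectors} is the familiar Markov structure of harmonic
measure~\cite{DM,Led,Mai,BD}. The sum defining $f_z$ is a Poisson transform in
the sense of Cartier~\cite{Car}, and the recursion~\eqref{eq:difference} is
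the analogue of an identity on trees in Picardello and Woess~\cite[\S3]{PW}.
What we add is the choice of transform that makes $f_z$ uniformly close to
$z^{|x|_L}$, and the resulting proof.

We set up the model in Section~\ref{sec:prelim} and state the theorem in
Section~\ref{sec:main}. Section~\ref{sec:example} illustrates the method.
Section~\ref{sec:outline} deduces the theorem from three propositions, whose
proofs occupy Section~\ref{sec:proofs}. Appendix~\ref{sec:appendix} contains
two supplementary arguments.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The fundamental groupoid}

Fix $N\ge3$. The groupoid $\mathbb{G}_N$ has objects $1,\dots,N$ and units
$e_1,\dots,e_N$. It is generated by the \emph{letters} $A_{i,j}^{(k)}$, with
source $i$, target $j\ne i$ and \emph{sign} $k\in\{-1,1\}$, subject to
\begin{equation}\label{eq:relations}
  A_{i,j}^{(k)}A_{j,\ell}^{(k)}=A_{i,\ell}^{(k)},
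  \qquad\text{where } A_{i,i}^{(k)}\defn e_i .
\end{equation}
The letter $A_{i,j}^{(k)}$ stands for an arc from window $i$ to window $j$ on
side $k$ of the wall. Let $\X$ be the set of arrows. A \emph{reduced word} is
an empty word $e_i$ or a composable string of letters whose signs alternate.
The following standard fact is proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:normal}
Exactly one reduced word represents any given arrow.
\end{lemma}

From now on we identify arrows with reduced words and call them words. Give
each letter $a$ an arbitrary real weight $|a|_L\ge0$. For a word
$x=a_1\cdots a_d$ put
\[
  |x|\defn d,\qquad |x|_L\defn|a_1|_L+\dots+|a_d|_L .
\]
A \emph{child} of $x$ is a word $xa$, with $a$ a letter and $|xa|=|x|+1$.
Every word has at least $N-1\ge2$ children and is the child of at most one
word. The \emph{cone} $\cC(y)$ of a nonempty word $y$ is the set of words that
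begin with $y$, including $y$ itself.

\subsection{The Markov chain}

Let $p_{i,j}^{(k)}>0$, for $i\ne j$, satisfy $\sum_{j,k}p_{i,j}^{(k)}=1$ for
each $i$. The chain $\{W_n\}_{n\ge0}$ on $\X$ has transition probabilities
\begin{equation}\label{eq:kernel}
  \bP\bigl(x,xA_{i,j}^{(k)}\bigr)=p_{i,j}^{(k)}
  \qquad\text{when $x$ has target $i$.}
\end{equation}
These are precisely the chains allowed in~\cite{BTV}. We write $P_x$ and $E_x$
for the chain started at $x$, and $\bP f(x)=\sum_y\bP(x,y)f(y)$. Words $x,y$
are \emph{neighbors} if $\bP(x,y)>0$; this relation is symmetric.

A step either appends a letter, or replaces or deletes the last one. Thus all
neighbors of a word in $\cC(y)\setminus\{y\}$ lie in $\cC(y)$, and
\emph{the chain cannot enter or leave $\cC(y)$ without visiting $y$}.

Let $T_y\defn\inf\{n\ge0:W_n=y\}$, and define the power series
\[
  \cR(x,y)=\cR(x,y;\lambda)\defn\sum_{n\ge0}P_x(T_y=n)\,\lambda^n .
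\]
Then $\cR(y,y)=1$, and the Markov property at the times $1$ and $T_y$ gives
\begin{align}
  \cR(x,y)&=\lambda\sum_w\bP(x,w)\,\cR(w,y)
    &&\text{if }x\ne y,\label{eq:firststep}\\
  \cR(x,w)&=\cR(x,y)\,\cR(y,w)
    &&\text{if $x=y$ or exactly one of $x,w$ is in $\cC(y)$.}\label{eq:cut}
\end{align}
The kernel~\eqref{eq:kernel} is invariant under left multiplication, and hence
so is $\cR$. In particular, for a letter $a=A_{i,j}^{(k)}$ the series
\begin{equation}\label{eq:Rdef}
  R_a=R_{i,j}^{(k)}\defn\cR(x,xa)
\end{equation}
is the same for all $x$ with target $i$.

\section{Statement of main result}
\label{sec:main}

The constants in the theorem are built from the series~\eqref{eq:Rdef}, which
can be characterized without reference to the chain.

\begin{proposition}[{\cite[Proposition 3.1]{BTV}}]\label{prop:R}
For some $\epsilon>0$, the $R_{i,j}^{(k)}$ form the only family of functions
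on the disk $|\lambda|<1+\epsilon$ with these three properties.
\begin{itemize}
\item[(R1)] They are analytic.
\item[(R2)] They take values in $(0,1)$ when $0<\lambda\le1$.
\item[(R3)] They solve the system
\begin{equation}\label{eq:system}
  R_{i,j}^{(k)}=\lambda\Bigl[p_{i,j}^{(k)}
  +\sum_{m\ne i,j}p_{i,m}^{(k)}R_{m,j}^{(k)}
  +\sum_{m\ne i}p_{i,m}^{(-k)}R_{m,i}^{(-k)}R_{i,j}^{(k)}\Bigr].
\end{equation}
\end{itemize}
\end{proposition}

For $z>0$ let $\bB(k;\lambda,z)$ be the $N\times N$ matrix with zero diagonal
whose $(i,j)$ entry, for $i\ne j$, is $z^{|a|_L}R_a(\lambda)$ with
$a=A_{i,j}^{(k)}$. Set
\[
  \bM(\lambda,z)\defn\bB(1;\lambda,z)\,\bB(-1;\lambda,z),\qquad
  h(\lambda,z)\defn\det[\bI-\bM(\lambda,z)].
\]
With subscripts denoting partial derivatives at $(1,1)$, let
\begin{equation}\label{eq:constants}
  \gamma\defn\frac{h_z}{h_\lambda},\qquad
  \sigma^2\defn\frac{h_{zz}+h_z-2\gamma h_{z\lambda}
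      +\gamma^2(h_{\lambda\lambda}+h_\lambda)}{h_\lambda}.
\end{equation}

\begin{theorem}[{\cite[Theorem 3.2]{BTV}}]\label{thm:main}
We have $h_\lambda\ne0$ and $\sigma^2\ge0$. Whatever the initial condition,
the chain~\eqref{eq:kernel} satisfies
\[
  \frac{|W_n|_L}{n}\to\gamma\quad\text{almost surely},\qquad
  \frac{|W_n|_L-\gamma n}{\sqrt n}\to\mathcal N(0,\sigma^2)
  \quad\text{in law}.
\]
\end{theorem}

\begin{remark}
In~\cite{BTV}, property (R2) is stated on $[0,1]$. The point $\lambda=0$ has
to be left out, since Eq.~\eqref{eq:system} forces $R_a(0)=0$. As usual,
$\mathcal N(0,0)$ is the point mass at $0$.
\end{remark}

\section{Example}
\label{sec:example}

The totally symmetric case of~\cite{BTV} shows what to look for. Take
$p_{i,j}^{(k)}=1/(2N-2)$ and $|\cdot|_L=|\cdot|$. From a nonempty word, the
length changes by an increment with generating function
\[
  \frac1{\lambda(z)}\defn\frac{(N-1)z+(N-2)+z^{-1}}{2(N-1)} .
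\]
So $z^{|x|}$ solves $\lambda(z)\bP f=f$ except at the empty words. The same is
true of $r^{|x|}$, where $r=1/((N-1)z)$. For $z$ near $1$, the combination
\[
  f_z(x)=z^{|x|}+\frac{\lambda(z)z-1}{1-\lambda(z)r}\,r^{|x|}
        =z^{|x|}\bigl(1+O(|z-1|)\bigr)
\]
solves it everywhere. Hence
$E_x[z^{|W_n|}]=\lambda(z)^{-n}(1+O(|z-1|))$ uniformly in $n$, and the speed
and variance are the mean and variance of the increment:
\[
  \frac{N-2}{2(N-1)}\qquad\text{and}\qquad\frac{N^2+2N-4}{4(N-1)^2}.
\]
These agree with~\cite{BTV}. In general the length is not a Markov chain, but
we will see that such an $f_z$ still exists.

\section{Outline of proof}
\label{sec:outline}

The target of $W_n$ is an irreducible Markov chain on $\{1,\dots,N\}$. Let
$\pi$ be its stationary distribution, put $\mu(x)\defn\pi_j$ when $x$ has
target $j$, and let $\|f\|^2\defn\sum_x\mu(x)f(x)^2$. The first step, proved
in Section~\ref{sec:gap}, is the following.

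\begin{proposition}\label{prop:gap}
There is $\rho\in(0,1)$ such that $\|\bP f\|\le\rho\|f\|$ for every finitely
supported $f:\X\to\mathbb R$.
\end{proposition}

Since $P_x(T_y=n)\le P_x(W_n=y)=\bP^n\mathbf 1_y(x)$, it follows that
\begin{equation}\label{eq:l2}
  \|\cR(\cdot,y;\lambda)\|
  \le\Bigl\|\sum_{n\ge0}\lambda^n\bP^n\mathbf 1_y\Bigr\|
  \le\frac1{1-\lambda\rho},\qquad 0\le\lambda<1/\rho .
\end{equation}
At $\lambda=1$ this shows that the expected number of visits to each word is
finite. There are finitely many words of each length, so
\begin{equation}\label{eq:escape}
  |W_n|\to\infty\quad\text{almost surely.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:R}]
By Eq.~\eqref{eq:l2}, every $\cR(x,y;\lambda)$ is analytic for
$|\lambda|<1+\epsilon\defn1/\rho$. This gives (R1).

Let $a=A_{i,j}^{(k)}$. For $0<\lambda\le1$ we have
$0<R_a(\lambda)\le R_a(1)\le1$. Infinitely many words $x$ can be reached from
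$e_i$ without visiting $a$, namely all those with source $i$ and another first
letter. If $R_a(1)$ were $1$, the Markov property would give $\cR(x,a;1)=1$
for each of them, contradicting Eq.~\eqref{eq:l2}. This gives (R2).

Property (R3) is Eq.~\eqref{eq:firststep} for $x=e_i$ and $y=a$, because left
invariance and Eq.~\eqref{eq:cut} give
\[
  \cR\bigl(A_{i,m}^{(k)},a\bigr)=R_{m,j}^{(k)},\qquad
  \cR\bigl(A_{i,m}^{(-k)},a\bigr)=\cR\bigl(e_m,A_{m,i}^{(-k)}a\bigr)
  =R_{m,i}^{(-k)}R_{i,j}^{(k)} .
\]

Finally, the bracket in Eq.~\eqref{eq:system} is $2$-Lipschitz in the maximum
norm when the unknowns lie in $[0,1]$. Two families with (R1)--(R3) therefore
agree for $0<\lambda<1/2$, and by analyticity they agree on the disk.
\end{proof}

The second step, proved in Section~\ref{sec:vectors}, solves the linear system
\begin{equation}\label{eq:vectors}
  \bu^{(k)}=\bB(k;\lambda,z)\,\bu^{(-k)},\qquad k=\pm1,
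\end{equation}
for $\bu^{(1)},\bu^{(-1)}\in\mathbb R^N$. We regard such a pair as a function
on nonempty words, by putting $u(y)\defn u_j^{(k)}$ when the last letter of
$y$ has target $j$ and sign $-k$. The children of this $y$ are the words
$yA_{j,m}^{(k)}$ with $m\neq j$. So Eq.~\eqref{eq:vectors} is equivalent to
\begin{equation}\label{eq:children}
  u(y)=\sum_{ya\text{ child of }y}z^{|a|_L}R_a(\lambda)\,u(ya)
  \qquad\text{for all nonempty }y .
\end{equation}

\begin{proposition}\label{prop:vectors}
We have $h_\lambda\ne0$. For $z$ near $1$ there is a smooth function
$\lambda(z)$ with $\lambda(1)=1$ and $h(\lambda(z),z)=0$. Moreover,
Eq.~\eqref{eq:vectors} with $\lambda=\lambda(z)$ has a solution $u_z$, smooth
in $z$, such that
\begin{equation}\label{eq:normalization}
  \sum_{|y|=d}\cR(x,y;1)\,u_1(y)=1\qquad\text{whenever }d\ge\max(|x|,1).
\end{equation}
\end{proposition}

The third step, proved in Section~\ref{sec:eigen}, turns $u_z$ into an
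eigenfunction.

\begin{proposition}\label{prop:eigen}
There is a constant $C$ such that, for each $z$ near $1$, some
$f_z:\X\to\mathbb R$ satisfies
\[
  \lambda(z)\,\bP f_z=f_z,\qquad
  \sup_{x\in\X}\bigl|z^{-|x|_L}f_z(x)-1\bigr|\le C|z-1| .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By conditioning on $W_0$ we may assume that the chain starts at a fixed word
$x$. Put $\Lambda(t)\defn-\log\lambda(e^t)$. Differentiating
$h(e^{-\Lambda(t)},e^t)=0$ once and twice at $t=0$ gives
\[
  h_\lambda\Lambda'(0)=h_z,\qquad
  h_\lambda\Lambda''(0)=h_{zz}+h_z-2\Lambda'(0)h_{z\lambda}
     +\Lambda'(0)^2(h_{\lambda\lambda}+h_\lambda).
\]
By Eq.~\eqref{eq:constants}, this says that
$\Lambda(t)=\gamma t+\sigma^2t^2/2+O(|t|^3)$.

Proposition~\ref{prop:eigen} gives $E_x[f_z(W_n)]=\lambda(z)^{-n}f_z(x)$, and
places $f_z$ between the two functions $(1\pm C|z-1|)\,z^{|\cdot|_L}$. Taking
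$z=e^t$, we obtain for small $t$
\begin{equation}\label{eq:mgf}
  \log E_x\bigl[e^{t|W_n|_L}\bigr]=n\Lambda(t)+O(|t|),
  \qquad\text{uniformly in }n .
\end{equation}
Let $Z_n\defn(|W_n|_L-\gamma n)/\sqrt n$. With $t=s/\sqrt n$,
Eq.~\eqref{eq:mgf} yields
\[
  E_x\bigl[e^{sZ_n}\bigr]\to e^{\sigma^2s^2/2}
  \qquad\text{for every }s\in\mathbb R .
\]
Here $\sigma^2\ge0$, since $E_x[e^{Z_n}]\,E_x[e^{-Z_n}]\ge1$. If moment
generating functions converge on an interval around $0$ to the finite moment
generating function of some law, then the variables converge to that
law~\cite{Cur}. Hence $Z_n\to\mathcal N(0,\sigma^2)$ in law.

The cases $s=\pm1$ also show that $E_x[e^{|Z_n|}]$ is bounded. For $\delta>0$,
Markov's inequality now gives
\[
  P_x\bigl(\bigl||W_n|_L-\gamma n\bigr|>\delta n\bigr)
  =P_x\bigl(|Z_n|>\delta\sqrt n\bigr)=O\bigl(e^{-\delta\sqrt n}\bigr).
\]
This is summable in $n$, and the Borel--Cantelli lemma gives the law of large
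numbers.
\end{proof}

\section{Proofs of the main steps}
\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:gap}}
\label{sec:gap}

\begin{proof}
If $y$ has target $j$, then
$\sum_x\mu(x)\bP(x,y)=\sum_{i\ne j}\sum_k\pi_ip_{i,j}^{(k)}=\pi_j$. So $\mu$
is invariant, and $\|f\|^2-\|\bP f\|^2=\sum_w\mu(w)[\bP(f^2)-(\bP f)^2](w)$ is
a sum of variances. That is,
\[
  \|f\|^2-\|\bP f\|^2
  =\frac12\sum_{w,x,y}\mu(w)\,\bP(w,x)\,\bP(w,y)\,\bigl(f(x)-f(y)\bigr)^2 .
\]
Since $N\ge3$, a word $x$ and its child $y=xA_{i,j}^{(k)}$ have a common
neighbor $w=xA_{i,\ell}^{(k)}$, with $\ell\ne i,j$. Keep only these terms, in
both orders, and put $\kappa\defn(\min\pi_i)(\min p_{i,j}^{(k)})^2$. We have
$(s-t)^2\ge s^2/3-t^2/2$, the difference being $(2s-3t)^2/6$. Each word has at
least two children and at most one parent, so
\[
  \|f\|^2-\|\bP f\|^2
  \ge\kappa\sum_x\sum_{y\text{ child of }x}
      \Bigl(\frac{f(x)^2}3-\frac{f(y)^2}2\Bigr)
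  \ge\kappa\Bigl(\frac23-\frac12\Bigr)\sum_xf(x)^2
  \ge\frac\kappa6\|f\|^2 .
\]
Take $\rho=\sqrt{1-\kappa/6}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:vectors}}
\label{sec:vectors}

\begin{proof}
At $\lambda=z=1$ the chain itself supplies a solution. For a nonempty word
$y$, let $\cE_y$ be the event that $W_n\in\cC(y)$ for all large $n$, and put
\[
  u_1(y)\defn P_y(\cE_y).
\]
Suppose that the last letter of $y$ has target $j$ and sign $-k$. Then
$y^{-1}\cC(y)$ consists of $e_j$ and the words whose first letter has source
$j$ and sign $k$. By left invariance $u_1(y)$ depends only on $(j,k)$, so it
comes from a pair of vectors $\bu_1^{(1)},\bu_1^{(-1)}$.

If $|x|\le|y|$, then $x=y$ or $x\notin\cC(y)$. The strong Markov property at
$T_y$ gives
\[
  P_x(\cE_y)=\cR(x,y;1)\,u_1(y).
\]
By Eq.~\eqref{eq:escape}, the first $d$ letters of $W_n$ eventually stop
changing, for every $d\geq1$. Up to null sets, the events $\cE_y$ with $|y|=d$
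therefore partition the sample space, which is Eq.~\eqref{eq:normalization}.
Likewise the events $\cE_{ya}$, over the children of $y$, partition $\cE_y$.
Under $P_y$ this is Eq.~\eqref{eq:children} at $\lambda=z=1$.

We now perturb this solution. Write $\bu=\bu_1^{(1)}$. It is nonnegative, and
$\bM(1,1)\bu=\bu$ by Eq.~\eqref{eq:vectors}. It is nonzero, since otherwise
$\bu_1^{(-1)}$ would vanish too, against Eq.~\eqref{eq:normalization}. Because
$N\ge3$, all entries of $\bM(1,1)$ and of $\partial_\lambda\bM(1,1)$ are
positive. In particular $\bu=\bM(1,1)\bu$ is positive.

By Perron's theorem \cite[Chapter 1]{Sen}, an eigenvalue of a positive matrix
that has a positive right eigenvector is simple and has a positive left
eigenvector. Let $\bv$ be this left eigenvector, with $\bv^T\bu=1$. The matrix
$\bI-\bM(1,1)$ has rank $N-1$, so $h(1,1)=0$ and its adjugate is
$c\,\bu\bv^T$ with $c\ne0$. Jacobi's formula for the derivative of a
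determinant gives
\[
  h_\lambda=-c\,\bv^T\,\partial_\lambda\bM(1,1)\,\bu\ne0 .
\]
The implicit function theorem now provides $\lambda(z)$. Define
\[
  \bu_z^{(1)}\defn c^{-1}\adj\bigl[\bI-\bM(\lambda(z),z)\bigr]\,\bu,\qquad
  \bu_z^{(-1)}\defn\bB(-1;\lambda(z),z)\,\bu_z^{(1)} .
\]
These vectors are smooth in $z$ and agree with the earlier ones at $z=1$. They
solve Eq.~\eqref{eq:vectors}, because $(\bI-\bM)\adj[\bI-\bM]=h\,\bI$ vanishes
at $(\lambda(z),z)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:eigen}}
\label{sec:eigen}

\begin{proof}
Take $z$ so close to $1$ that $0<\lambda(z)<1/\rho$, and evaluate all
generating functions at $\lambda(z)$. Define
\begin{equation}\label{eq:f}
  f_z(x)\defn\sum_{|y|=d}\cR(x,y)\,z^{|y|_L}\,u_z(y),
  \qquad\text{for any }d\ge\max(|x|,1).
\end{equation}
The choice of $d$ does not matter. Indeed, if $|y|=d$ and $ya$ is a child of
$y$, then $\cR(x,ya)=\cR(x,y)R_a$ by Eq.~\eqref{eq:cut}. By
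Eq.~\eqref{eq:children}, the terms of the children of $y$ therefore add up to
the term of $y$.

The value $d=|x|+1$ is allowed for $x$ and for all its neighbors, and then no
$y$ in the sum equals $x$. Applying Eq.~\eqref{eq:firststep} to each term
gives $\lambda(z)\bP f_z(x)=f_z(x)$.

It remains to estimate $g_z(x)\defn z^{-|x|_L}f_z(x)$. By
Eq.~\eqref{eq:normalization} we have $g_1\equiv1$. Let $xa$ be a child of a
nonempty word $x$, and use $d=|x|+1$ for both words. A word $y$ of length $d$
that is not a child of $x$ lies outside $\cC(x)$, so
$\cR(xa,y)=R_{a^{-1}}\cR(x,y)$ by Eq.~\eqref{eq:cut}. Hence only the children
$y=xb$ contribute to the difference
\begin{equation}\label{eq:difference}
  f_z(xa)-R_{a^{-1}}f_z(x)
  =z^{|x|_L}\sum_b\bigl(R_{a^{-1}b}-R_{a^{-1}}R_b\bigr)\,z^{|b|_L}\,u_z(b).
\end{equation}
Here $b$ runs over the letters with the same source and sign as $a$, and
$R_{a^{-1}a}\defn1$. The last sum does not depend on $x$. Dividing by
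$z^{|xa|_L}$, we get
\begin{equation}\label{eq:recursion}
  g_z(xa)-1=\alpha_a(z)\bigl(g_z(x)-1\bigr)+\beta_a(z),\qquad
  \alpha_a(z)\defn z^{-|a|_L}R_{a^{-1}}(\lambda(z)),
\end{equation}
where $\beta_a$ is a smooth function that depends only on the letter $a$.

We have $\alpha_a(1)\in(0,1)$ by (R2), and $\beta_a(1)=0$ because
$g_1\equiv1$. There are finitely many letters, and $g_z(x)$ is smooth in $z$
for each $x$. So there are $\theta<1$ and $K$ such that, for all $z$ near $1$,
\[
  0<\alpha_a(z)\le\theta,\qquad|\beta_a(z)|\le K|z-1|,\qquad
  \max_{|x|\le1}|g_z(x)-1|\le K|z-1| .
\]
Induction on $|x|$ in Eq.~\eqref{eq:recursion} gives
$|g_z(x)-1|\le K|z-1|/(1-\theta)$ for every word $x$.
\end{proof}

\appendix

\section{Supplemental proofs}
\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
A shortest string representing an arrow is reduced, by
Eq.~\eqref{eq:relations}. For uniqueness we use van der Waerden's
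device~\cite{vdW}. Fix a sign $k$. A reduced word $w$ with target $i$ is, in
exactly one way, a string $w'A_{\ell,i}^{(k)}$ in which $w'$ is reduced and
does not end in a letter of sign $k$; the last factor is omitted if $\ell=i$.
With the same convention, put $w\cdot A_{i,j}^{(k)}\defn w'A_{\ell,j}^{(k)}$.
This rule leaves $w'$ unchanged, so it respects Eq.~\eqref{eq:relations} and
defines an action of $\mathbb G_N$ on reduced words. An arrow represented by a
reduced word $w$ with source $i$ sends $e_i$ to $w$. Thus the arrow determines
$w$.
\end{proof}

\begin{remark}
For computations it is useful to know that Eq.~\eqref{eq:system} has only one
solution $(r_a)$ with entries in $(0,1)$ at each fixed $\lambda\in(0,1]$
\cite[Proposition 5.6]{BTV}. We did not need this, but it also has a short
proof. Put $\phi(e_i)=1$ and
$\phi(a_1\cdots a_d)=\prod_{\ell}r_{a_\ell^{-1}}$. The system says that
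$\phi=\lambda\bP\phi$ at every nonempty word. The difference $\psi$ of two
such functions therefore satisfies $|\psi|\le\bP|\psi|$ at nonempty words, and
it tends to $0$ as $|x|\to\infty$. A positive maximum of $|\psi|$ would pass
from a word to its parent, and so on to an empty word, where $\psi=0$. Hence
$\psi\equiv0$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BTV}
G.~Bonner, J.-L.~Thiffeault and B.~Valk\'o,
\emph{On a random entanglement problem}, arXiv:2010.08524 (2020).

\bibitem{BD}
C.~Bordenave and B.~Dubail,
\emph{Markovian linearization of random walks on groups},
arXiv:2011.14127 (2020).

\bibitem{Car}
P.~Cartier, \emph{Fonctions harmoniques sur un arbre},
Symposia Math. 9 (1972), 203--270.

\bibitem{Cur}
J.~H.~Curtiss, \emph{A note on the theory of moment generating functions},
Ann. Math. Statist. 13 (1942), 430--433.

\bibitem{DM}
E.~B.~Dynkin and M.~B.~Malyutov,
\emph{Random walk on groups with a finite number of generators},
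Soviet Math. Dokl. 2 (1961), 399--402.

\bibitem{Gil08}
L.~A.~Gilch, \emph{Rate of escape of random walks on regular languages and
free products by amalgamation of finite groups}, arXiv:0807.2264 (2008).

\bibitem{Gil25}
L.~A.~Gilch, \emph{Central limit theorems for drift and entropy of random
walks on free products}, arXiv:2510.17601 (2025).

\bibitem{HMM}
P.~Ha\"issinsky, P.~Mathieu and S.~M\"uller,
\emph{Renewal theory for random walks on surface groups},
arXiv:1304.7625 (2013).

\bibitem{Kes}
H.~Kesten, \emph{Symmetric random walks on groups},
Trans. Amer. Math. Soc. 92 (1959), 336--354.

\bibitem{LMW}
S.~Lai, H.~Ma and L.~Wang,
\emph{Multifractal spectrum of branching random walks on free groups},
arXiv:2409.01346 (2024).

\bibitem{Led}
F.~Ledrappier, \emph{Some asymptotic properties of random walks on free
groups}, in Topics in Probability and Lie Groups: Boundary Theory,
CRM Proc. Lecture Notes 28, Amer. Math. Soc., 2001, 117--152.

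\bibitem{Mai}
J.~Mairesse, \emph{Random walks on groups and monoids with a Markovian
harmonic measure}, Electron. J. Probab. 10 (2005), 1417--1441.

\bibitem{NW}
T.~Nagnibeda and W.~Woess,
\emph{Random walks on trees with finitely many cone types},
J. Theoret. Probab. 15 (2002), 383--422.

\bibitem{PW}
M.~A.~Picardello and W.~Woess, \emph{Multiple boundary representations of
$\lambda$-harmonic functions on trees}, arXiv:1802.06239 (2018).

\bibitem{SS}
S.~Sawyer and T.~Steger,
\emph{The rate of escape for anisotropic random walks in a tree},
Probab. Theory Related Fields 76 (1987), 207--230.

\bibitem{Sen}
E.~Seneta, \emph{Non-negative Matrices and Markov Chains}, Springer, 2006.

\bibitem{vdW}
B.~L.~van der Waerden, \emph{Free products of groups},
Amer. J. Math. 70 (1948), 527--528.

\bibitem{Woe}
W.~Woess, \emph{Random Walks on Infinite Graphs and Groups},
Cambridge University Press, 2000.

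\end{thebibliography}

\end{document}
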